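\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\cJ{\mathcal{J}}

\begin{document}

\title{Colour-biased clique factors with any number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta_{r,q}$ be the minimum degree threshold above which every $q$-edge-coloured graph on $n$ vertices has a $K_r$-factor with $\Omega(n)$ colour bias. Balogh, Csaba, Pluh\'ar and Treglown found $\delta_{r,2}$, and Chan, Cheng, Gishboliner and Li found $\delta_{r,q}$ for $q\ge\binom r2$.

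We determine $\delta_{r,q}$ for all $r\ge3$ and $q\ge2$, as the optimum of an explicit finite family of linear programs. It follows that $\delta_{r,q}=r/(r+1)$ if and only if a multiple of $q$ lies between $\binom r2$ and $\binom{r+1}2$, and that $\delta_{r,q}=(r-1)/r$ for all but $O(r\log r)$ values of $q$. The extremal constructions join $r-1$ independent sets to a disjoint union of complete bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}

Colour bias (or discrepancy) problems ask when an edge-coloured graph must contain a spanning subgraph in which some colour is significantly over-represented. They go back to work of Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} on trees. Minimum degree thresholds are now known for Hamilton cycles~\cite{BCJP,FHLT,GKM} and perfect matchings in hypergraphs~\cite{HLM}, and, with two colours, for powers of Hamilton cycles~\cite{Bra} and $H$-factors~\cite{BCG}. Our subject is \emph{$K_r$-factors}, that is, collections of vertex-disjoint $r$-cliques covering all vertices. Fix $r\ge3$ and $q\ge2$, and put
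$$\kappa=\frac1q\binom r2 .$$
A $K_r$-factor of a $q$-edge-coloured graph on $n$ vertices has \emph{colour bias} at least $m$ if it has at least $\kappa n/r+m$ edges of one colour. Let $\delta_{r,q}$ be the infimum of those $\delta$ for which there is $\gamma>0$ with the following property: for all large $n$ divisible by $r$, every $q$-edge-coloured graph $G$ on $n$ vertices with $\delta(G)\ge\delta n$ has a $K_r$-factor with colour bias at least $\gamma n$.

The Hajnal--Szemer\'edi theorem~\cite{HS} says that if $r\mid n$ and $\delta(G)\ge(r-1)n/r$, then $G$ has a $K_r$-factor. This is best possible, so $\delta_{r,q}\ge(r-1)/r$. The case of two colours was settled in~\cite{BCPT}.

\begin{theorem}[Balogh, Csaba, Pluh\'ar and Treglown]\label{thm:BCPT}
For every $r\ge3$ we have $\delta_{r,2}=r/(r+1)$.
\end{theorem}

Chan, Cheng, Gishboliner and Li~\cite{CCGL} recently determined $\delta_{r,q}$ for all $q\ge\binom r2$. Their results include the following.

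\begin{theorem}[Chan, Cheng, Gishboliner and Li]\label{thm:CCGL}
We always have $\delta_{r,q}\le r/(r+1)$. For $r\ge4$, equality holds if $\binom r2\le q\le\binom{r+1}2$, while $\delta_{r,q}=(r-1)/r$ if $q\ge\binom{r+1}2+2$.
\end{theorem}

The construction behind the equality case works whenever a multiple of $q$ lies in the interval $\big[\binom r2,\binom{r+1}2\big]$. This leaves the problem open for all but $O(r\log r)$ of the values $q<\binom r2$. We solve it for every $q$, in terms of the following finite objects.

\begin{definition}\label{def:pattern}
For $t>0$, a \emph{$t$-pattern} consists of a $q$-colouring $\psi$ of the edges of the complete graph on $[r]$, a non-empty family $\cJ$ of subsets of $[r-2]$ closed under complementation, and non-negative reals $\alpha_0,\dots,\alpha_{r-2}$ and $\beta_J$ ($J\in\cJ$). With $\beta=\sum_J\beta_J$, we require
\begin{equation}\label{eq:pattern}
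\alpha_0+\dots+\alpha_{r-2}+\beta=r,\qquad \alpha_s\le1-t,\qquad \beta-\beta_J\le1-t
\end{equation}
for all $s$ and $J$. Put $\beta(s)=\sum_{J\ni s}\beta_J$. For distinct $s,s'\in[r-2]$, the \emph{loads} of the edges are
\begin{align*}
\ell(s,s')&=\alpha_s+\alpha_{s'}-1,& \ell(s,r-1)&=\alpha_s+\beta(s)-1,\\
\ell(r-1,r)&=\beta-1,& \ell(s,r)&=\alpha_s+\beta-\beta(s)-1 .
\end{align*}
Let $L_c$ be the total load of the edges of colour $c$. The pattern is \emph{balanced} if $L_c\le\kappa$ for every $c$. Let $t_{r,q}$ be the largest $t>0$ for which a balanced $t$-pattern exists, and let $t_{r,q}=0$ if there is none.
\end{definition}

There are finitely many choices of $\psi$ and $\cJ$, and for each choice all constraints are linear. In particular, $t_{r,q}$ is rational. Our main result is as follows.

\begin{theorem}\label{thm:main}
For all $r\ge3$ and $q\ge2$,
$$\delta_{r,q}=\frac{r-1+t_{r,q}}{r}.$$
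\end{theorem}

For most values of $q$ the optimisation can be done by hand.

\begin{corollary}\label{cor:values}
Write $\binom r2=aq+b$ with $0\le b<q$. Then $\delta_{r,q}=r/(r+1)$ if and only if $b=0$ or $b+r\ge q$. In all other cases $t_{r,q}\le\max\{0,\min\{t_1,t_2\}\}$, where
$$t_1=\frac{r}{2q(a+1)},\qquad t_2=\frac{(r-1)q-b(q-b)}{q\,\big(r^2-1-2b(a+1)\big)},$$
and moreover
$$t_{r,q}=\begin{cases}
0&\text{if } b(q-b)\ge(r-1)q,\\
t_1&\text{if } b(a+1)\le r-1,\\
t_2&\text{if } b(a+1)\ge r-1\text{ and } b\mid r-1.
\end{cases}$$
In particular, $\delta_{r,q}=(r-1)/r$ for all but $O(r\log r)$ values of $q$.
\end{corollary}

For example, $\delta_{5,8}=133/160$ and $\delta_{5,9}=149/180$. The threshold is also not monotone in $q$, since $\delta_{12,33}=\delta_{12,66}=12/13$ and $\delta_{12,44}=11/12$. For pairs not covered by the corollary, Theorem~\ref{thm:main} gives the exact value by a finite computation, but we do not have a closed formula.

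Call a pattern \emph{simple} if $\cJ=\{\emptyset,[r-2]\}$. Writing $\alpha_{r-1}=\beta_{[r-2]}$ and $\alpha_r=\beta_\emptyset$, a simple $t$-pattern is just a colouring $\psi$ together with numbers satisfying
$$\alpha_0+\dots+\alpha_r=r,\qquad 0\le\alpha_i\le1-t,$$
and its loads are $\ell(i,j)=\alpha_i+\alpha_j-1$. Simple patterns describe complete $(r+1)$-partite graphs. They are not enough in general.

\begin{proposition}\label{prop:nonsimple}
If $r\ge67$ and $q=r(r-3)/2$, then $t_{r,q}>0$, but no simple $t$-pattern with $t>0$ is balanced.
\end{proposition}

Our starting point is an idea of Chen, Cheng and Yan~\cite{CCY}, who studied Hamilton cycles in randomly perturbed graphs. The centre of a \emph{bowtie}, two triangles with a common vertex, can be absorbed into a cycle in two ways. Either many bowties let us change the colour count, or the colouring has a strong structure. We use the same dichotomy with $(r+1)$-cliques in place of triangles. If no bowtie changes the colour count, then every vertex has a \emph{potential}, and the colour count of an $r$-clique is the sum of the potentials of its vertices. The main work is to find all such colourings when $\delta(G)>(r-1)n/r$ and no colour is dominant. After setting aside one class of vertices if necessary, we show that all largest cliques contain the same coloured core, up to isomorphism, with only two vertices outside it (Lemma~\ref{lem:core}). These pairs of vertices give rise to the family $\cJ$.

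Gadgets with two differently coloured tilings also appear in \cite{BCPT,BCG,HLM}, and~\cite{HLM} likewise describes a threshold through a finite extremal family. The linking of cliques in Section~\ref{sec:rigid} is the triangle connectedness of Allen, B\"ottcher and Hladk\'y~\cite{ABH}, extended to larger cliques. We do not use Theorem~\ref{thm:BCPT} or Theorem~\ref{thm:CCGL}.

Section~\ref{sec:lower} contains the constructions, and Section~\ref{sec:bowties} the bowtie argument. We prove the structural Proposition~\ref{prop:structure} in Sections~\ref{sec:prop} and~\ref{sec:key}, and Theorem~\ref{thm:main} in Section~\ref{sec:final}. The calculations for Corollary~\ref{cor:values} and Proposition~\ref{prop:nonsimple} are in Section~\ref{sec:calc}.

\section{Lower bounds: a weighted construction}\label{sec:lower}

We identify colour $c$ with the unit vector $e_c\in\mathbb R^q$, and compare vectors coordinatewise. For a colouring $\chi$ and a clique $Q$, the \emph{colour vector} $\chi(Q)$ is the sum of the colours of the edges of $Q$. For $v\in Q$, let $d_Q(v)$ be the sum of the colours of the edges of $Q$ at $v$. We write $Q+v$ and $Q-v$ for adding and removing a vertex.

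Given a pattern, let $\mu=\psi([r])$. For $s\in[r-2]$ and $J\in\cJ$, put
$$h_s=\sum_{j\ne s}\psi(s,j),\qquad h_J=\psi(r-1,r)+\sum_{s\in J}\psi(s,r-1)+\sum_{s\in[r-2]\setminus J}\psi(s,r).$$
Comparing the contributions of each edge shows that $L=(L_c)_{c\in[q]}$ satisfies
\begin{equation}\label{eq:L}
L=\sum_{s=1}^{r-2}\alpha_sh_s+\sum_{J\in\cJ}\beta_Jh_J-\mu .
\end{equation}

\begin{lemma}\label{lem:lower}
Suppose that a balanced $t$-pattern exists. For every $n$ divisible by $r$ there is a $q$-edge-coloured graph $G$ on $n$ vertices with $\delta(G)\ge(r-1+t)n/r-O(1)$ in which every $K_r$-factor has colour bias $O(1)$.
\end{lemma}

\begin{proof}
Take independent sets $V_0,\dots,V_{r-2}$ and $U_J$ ($J\in\cJ$), of sizes $\alpha_sn/r+O(1)$ and $\beta_Jn/r+O(1)$. Join each $V_s$ to all other vertices, and join $U_J$ to $U_{\bar J}$, where $\bar J=[r-2]\setminus J$. The minimum degree bound follows from \eqref{eq:pattern}.

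For $s,s'\in[r-2]$, give the edges between $V_s$ and $V_{s'}$ the colour $\psi(s,s')$. Give those between $V_s$ and $U_J$ the colour $\psi(s,r-1)$ if $s\in J$, and $\psi(s,r)$ otherwise. Give those between $U_J$ and $U_{\bar J}$ the colour $\psi(r-1,r)$.

By \eqref{eq:L} we have $\sum_cL_c=\binom r2-(r-1)\alpha_0$. Hence the non-negative numbers $z_c=(\kappa-L_c)/(r-1)$ have sum $\alpha_0$. Split $V_0$ into sets $Z_c$ of sizes $z_cn/r+O(1)$, and colour all edges meeting $Z_c$ with $c$.

Define $h(v)$ to be $h_s$ on $V_s$ for $s\ge1$, $h_J$ on $U_J$, and $(r-1)e_c$ on $Z_c$. A transversal $Q$ of $Z_c,V_1,\dots,V_{r-2},U_J,U_{\bar J}$ satisfies $\chi(Q)=\mu+re_c$ and $d_Q(v)=h(v)+e_c$. It follows that $\chi(K)=\sum_{v\in K}h(v)-\mu$ for every $r$-clique $K\subset Q$. Every $r$-clique of $G$ is a transversal of all but one of the classes in such a list, so the formula holds for all $r$-cliques. Therefore every $K_r$-factor has $(L_c+(r-1)z_c)n/r+O(1)=\kappa n/r+O(1)$ edges of colour $c$.
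\end{proof}

From now on, $a$ and $b$ are as in Corollary~\ref{cor:values}. The next lemma expresses the construction of~\cite{CCGL} as a pattern.

\begin{lemma}\label{lem:good}
If $b=0$ or $b+r\ge q$, then $t_{r,q}\ge1/(r+1)$.
\end{lemma}

\begin{proof}
There is an integer $m$ with $\binom r2\le mq\le\binom{r+1}2$. Take a simple pattern in which each colour has at most $m$ edges and every $\alpha_i$ equals $r/(r+1)$. Then $L_c\le m(r-1)/(r+1)\le\kappa$.
\end{proof}

\section{Skew bowties create $\Omega(n)$ colour bias}\label{sec:bowties}

For an $(r+1)$-clique $Q$ and $v\in Q$, define
$$w_Q(v)=d_Q(v)-\chi(Q)/r .$$
When $r=2$ and $Q=vxy$, the vector $2w_Q(v)=\chi(vx)+\chi(vy)-\chi(xy)$ is the change caused by absorbing $v$ into the edge $xy$. This is the quantity used in~\cite{CCY}.

\begin{definition}
A \emph{bowtie} is the union of two $(r+1)$-cliques $Q,Q'$ containing a vertex $v$; they may share other vertices as well. It is \emph{skew} if $w_Q(v)\ne w_{Q'}(v)$. A colouring with no skew bowtie is \emph{rigid}.
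\end{definition}

A \emph{blow-up} of a coloured graph replaces vertices by independent sets, and edges by complete bipartite graphs of the same colour.

\begin{lemma}\label{lem:switch}
Every skew bowtie has a blow-up, with classes of size at most $2r$, that has two $K_r$-factors with different colour vectors.
\end{lemma}

\begin{proof}
Consider the list consisting of the cliques $Q-u$ for $u\in Q$, together with $r$ copies of $Q'-v$. Form a second list by exchanging the roles of $Q$ and $Q'$. Both lists cover each vertex $u$ exactly $r\big(\mathbf 1_Q(u)+\mathbf 1_{Q'}(u)-\mathbf 1_{\{v\}}(u)\big)$ times, so both lift to $K_r$-factors of the blow-up with these class sizes. The first has colour vector $(r-1)\chi(Q)+r\big(\chi(Q')-d_{Q'}(v)\big)$. The difference between the two is therefore $r\big(w_Q(v)-w_{Q'}(v)\big)\ne0$.
\end{proof}

We need two standard results. The \emph{coloured removal lemma} (see~\cite{CF}) states that for every $q$-edge-coloured graph $B$ and every $\eta>0$ there is $\zeta>0$ such that the following holds. If a $q$-edge-coloured graph on $n$ vertices has at most $\zeta n^{v(B)}$ colour-preserving copies of $B$, then all of them can be destroyed by deleting at most $\eta n^2$ edges. A theorem of Erd\H{o}s~\cite{E} states that for fixed $j,m$ and $\zeta>0$ and large $n$, every $j$-uniform hypergraph with $n$ vertices and at least $\zeta n^j$ edges contains a complete $j$-partite subhypergraph with parts of size $m$.

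\begin{lemma}\label{lem:dichotomy}
For all $\varepsilon,\xi>0$ there is $\gamma>0$ such that the following holds for $\delta\ge(r-1)/r$ and all large $n$ divisible by $r$. Let $G$ be a $q$-edge-coloured graph on $n$ vertices with $\delta(G)\ge(\delta+\varepsilon)n$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] $G$ has a $K_r$-factor with colour bias at least $\gamma n$.
\item[$(ii)$] $G$ has a rigidly coloured subgraph $G'$ on $n'\ge(1-\xi)n$ vertices such that $\delta(G')\ge(\delta+\varepsilon/2)n'$ and $G-V(G')$ has a $K_r$-factor.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta$ small in terms of $\varepsilon,\xi$ and $r$. There are finitely many skew bowties up to isomorphism. By the removal lemma, there is $\zeta>0$ such that either all skew bowties can be destroyed by deleting $\eta n^2$ edges, or some skew bowtie $B$ has more than $\zeta n^{v(B)}$ copies.

In the first case, delete these edges. At most $2\sqrt\eta\,n$ vertices lose more than $\sqrt\eta\,n$ edges. Cover these vertices greedily by disjoint $r$-cliques of $G$, which is possible since any $r-1$ vertices have at least $n/r$ common neighbours. Removing these cliques gives $(ii)$.

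In the second case, deleting a sufficiently small linear number of vertices destroys at most half of the copies of $B$. Partition the remaining vertices at random into classes indexed by $V(B)$. For some partition, $\Omega(n^{v(B)})$ copies have every vertex in its own class. Erd\H{o}s's theorem then gives a copy of the blow-up from Lemma~\ref{lem:switch}. Repeating this, we find $\gamma'n$ disjoint copies of the blow-up covering at most $\varepsilon n/2$ vertices, for some constant $\gamma'>0$.

The rest of $G$ has a $K_r$-factor by the Hajnal--Szemer\'edi theorem. Complete it in two ways, using the first factor in every blow-up or the second factor in every blow-up. The results differ by at least $\gamma'n$ in some colour $c$. In one of them, the number of edges of colour $c$ is at distance at least $\gamma'n/2$ from $\kappa n/r$. That factor has colour bias at least $\gamma'n/2q$.
\end{proof}

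\section{Colourings without skew bowties}\label{sec:rigid}

\subsection{A structural proposition}\label{sec:prop}

We now show that a rigid colouring can do no better than a pattern.

\begin{proposition}\label{prop:structure}
Let $t>0$ and $r\mid n$. Let $G$ be a graph on $n$ vertices with $\delta(G)\ge(r-1+t)n/r$ and a rigid $q$-colouring $\chi$. Then all $K_r$-factors of $G$ have the same colour vector $(n/r)W$, and the following hold.
\begin{itemize}
\item[$(i)$] If $t>1/(r+1)$, then $\max_cW_c\ge\kappa+(r-1)\big(t-1/(r+1)\big)$.
\item[$(ii)$] If $1\le b<q-r$ and $\max_cW_c<\kappa+q^{-2}$, then there is a $t$-pattern with $L\le W$.
\end{itemize}
\end{proposition}

Fix $G$, $\chi$ and $t$ as in the proposition until the end of Section~\ref{sec:key}. The \emph{weight} of a vertex set $X$ is $\|X\|=r|X|/n$. A vertex \emph{misses} its non-neighbours, including itself. The degree condition says that
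\begin{equation}\label{eq:miss}
\text{every vertex misses a set of weight at most }1-t .
\end{equation}

We shall also work inside neighbourhoods. For $k\ge2$, call an induced subgraph $H$ of $G$ \emph{$k$-dense} if $\|H\|\ge k$. In this context the $(k+1)$-cliques of $H$ are called \emph{blocks}, and $N(S)$ is the common neighbourhood of $S$ in $H$. By \eqref{eq:miss}, a non-empty set $S$ has $\|N(S)\|>k-|S|$. Thus every clique on at most $k$ vertices lies in a block. Two blocks are \emph{adjacent} if they share $k$ vertices, and \emph{linked} if they are joined by a sequence of adjacent blocks. A \emph{centre} of a block is a vertex whose $k$ edges in the block all have the same colour; we call this the colour of the centre.

\begin{lemma}\label{lem:link}
Let $H$ be $k$-dense.
\begin{itemize}
\item[$(i)$] For each block $Q$, the vertices lying in no block linked to $Q$ have total weight less than $1$.
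\item[$(ii)$] Any two blocks are linked, respectively, to two blocks that share $k-1$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R\supset Q$ be a maximal clique of $H$, with $|R|=k+1+j$. All blocks inside $R$ are linked, so every vertex with at least $k$ neighbours in $R$ lies in a block linked to $Q$. Let $X$ be the set of the other vertices. Each vertex of $H$ misses a vertex of $R$, and each vertex of $X$ misses at least $j+2$. By \eqref{eq:miss}, $k+(j+1)\|X\|<k+1+j$. This proves $(i)$.

For $(ii)$, suppose that the two blocks share a set $S_0$ of at most $k-2$ vertices. The graph induced on $N(S_0)$ is $(k-|S_0|)$-dense, so it has weight at least $2$. Applying $(i)$ twice in this graph, we can move both blocks so that they share $S_0$ and one more vertex. Now repeat.
\end{proof}

A $k$-dense graph $H$ is \emph{rigid} if the \emph{potential} $w(v)=d_Q(v)-\chi(Q)/k$ does not depend on the block $Q\ni v$. So $G$ itself is $r$-dense and rigid. For a block $Q$ of a rigid graph and $v\in Q$,
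\begin{equation}\label{eq:sum}
\sum_{u\in Q}w(u)=\frac{k-1}k\,\chi(Q)\qquad\text{and}\qquad\sum_{u\in Q-v}w(u)=\chi(Q-v).
\end{equation}
The second identity shows that all $K_r$-factors of $G$ have colour vector $(n/r)W$, where
$$W=\frac rn\sum_{v\in V(G)}w(v).$$
Thus $W$ is the average colour vector of the cliques in any $K_r$-factor.

A clique $S'$ is a \emph{copy} of a clique $S$ if there is a bijection $s\mapsto s'$ that preserves colours and potentials.

\begin{observation}\label{obs:exchange}
Let $H$ be $k$-dense and rigid. Let $Q=S+x+y$ and $Q'=S'+x'+y'$ be blocks, where $S'$ is a copy of $S$. Then $\chi(Q)-\chi(Q')=k\big(\chi(xy)-\chi(x'y')\big)$, and for every $s\in S$,
\begin{equation}\label{eq:exchange}
\chi(sx)+\chi(sy)-\chi(xy)=\chi(s'x')+\chi(s'y')-\chi(x'y').
\end{equation}
If $K+u$ and $K+v$ are blocks, then either $\chi(us)=\chi(vs)$ for all $s\in K$, or $u$ and $v$ are centres of these blocks with different colours.
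\end{observation}

\begin{proof}
Put $\Delta=(\chi(Q)-\chi(Q'))/k$. As $w(s)=w(s')$, we have
$$\chi(sx)+\chi(sy)-\chi(s'x')-\chi(s'y')=\Delta .$$
Summing over $s$ gives $k\Delta=(k-1)\Delta+\chi(xy)-\chi(x'y')$, and both identities follow. For the last statement, take $x\in K$ and apply \eqref{eq:exchange} to $S=K-x$ and the edges $xu$, $xv$. It shows that $\chi(us)-\chi(vs)$ is the same for all $s\in K$.
\end{proof}

The next two lemmas are about $G$, with $k=r$.

\begin{lemma}\label{lem:star}
Suppose that a block $Q_0$ of $G$ has a centre $z_0$, and put $\mu=\chi(Q_0-z_0)$. Then every block $Q$ satisfies $\chi(Q)=\mu+r\varphi(Q)$ for a colour $\varphi(Q)$ that appears in $Q$ at every vertex of $Q$. Consequently, for $v\in Q$,
\begin{equation}\label{eq:h}
h(v):=w(v)+\mu/r=d_Q(v)-\varphi(Q)\ge0\qquad\text{and}\qquad\chi(Q-v)\ge\mu-h(v).
\end{equation}
The entries of $h(v)$ sum to $r-1$. If $z$ is a centre of $Q$, then it has colour $\varphi(Q)$, and $\chi(Q-z)=\mu$.
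\end{lemma}

\begin{proof}
Call a block \emph{normal} if it satisfies the first assertion. Then $Q_0$ is normal. A centre $z$ of a normal block $Q$ must have colour $\varphi(Q)$, so $\chi(Q-z)=\mu$. By the last part of Observation~\ref{obs:exchange}, being normal and having a centre are both preserved under adjacency. By Lemma~\ref{lem:link}, it is therefore enough to show that $Q=S+x+y$ is normal whenever $Q'=S+x'+y'$ is normal and has a centre $z$. Let $\varphi=\varphi(Q')$.

If $\chi(x'y')=\varphi$, then Observation~\ref{obs:exchange} gives $\chi(Q)=\mu+r\chi(xy)$. It also gives $d_Q(s)=d_{Q'}(s)-\varphi+\chi(xy)\ge\chi(xy)$ for $s\in S$. So $Q$ is normal.

If $\chi(x'y')\ne\varphi$, then $z\in S$, and \eqref{eq:exchange} reads $\chi(zx)+\chi(zy)-\chi(xy)=2\varphi-\chi(x'y')$. This forces $\chi(zx)=\chi(zy)=\varphi$ and $\chi(xy)=\chi(x'y')$. Hence $z$ is a centre of $Q$ and $\chi(Q)=\chi(Q')$, so $Q$ is normal again.

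Finally, the last inequality in \eqref{eq:h} holds since $\chi(Q-v)=\mu+(r-1)\varphi(Q)-h(v)$.
\end{proof}

\begin{lemma}\label{lem:big}
Every $(r+2)$-clique $R$ of $G$ has a vertex $u$ such that $R-u$ is monochromatic and the edges of $R$ at $u$ all have one colour.
\end{lemma}

\begin{proof}
We may assume that $R$ is not monochromatic, so two edges of different colours meet at some vertex. Let $u$ and $v$ be their other ends, and let $K=R-u-v$. By Observation~\ref{obs:exchange}, $u$ and $v$ are centres of $K+u$ and $K+v$ with different colours. Any $x,y\in K$ send the same colour to $u$, so by the same observation they send the same colours to all of $R-x-y$. Thus $K$ is monochromatic, say in colour $c$. By symmetry, assume that the colour of $u$ is not $c$. For $x\in K$, apply the observation to the $r$-clique $R-u-x$. It shows that $uv$ has the colour of $u$ and that $xv$ has colour $c$.
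\end{proof}

Call a rigid $k$-dense graph \emph{tame} if any two blocks that have centres of different colours have the same colour vector. In a tame graph, adjacent blocks $K+u$ and $K+v$ cannot fall under the second alternative of Observation~\ref{obs:exchange}. Hence
\begin{equation}\label{eq:tame}
w(u)=w(v)\qquad\text{and}\qquad\chi(us)=\chi(vs)\ \text{ for all }s\in K .
\end{equation}
In particular, linked blocks are copies of each other. The \emph{type} of a block is the multiset of the potentials of its vertices. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $H$ be $k$-dense, tame and $K_{k+2}$-free, and let $S$ be a $(k-1)$-clique. Suppose that either all blocks have the same type, or two blocks containing $S$ have different types. Then there is a non-empty family of blocks $S_i+x_i+y_i$ $(i\in I)$, each $S_i$ a copy of $S$, and there are non-negative reals $\alpha_s$ $(s\in S)$ and $\beta_i,\beta_i'$ $(i\in I)$, as follows. With $\beta=\sum_i(\beta_i+\beta_i')$, each of $\alpha_s$, $\beta-\beta_i$ and $\beta-\beta_i'$ is at most $1-t$, and
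$$\sum_s\alpha_s+\beta=\|H\|,\qquad \sum_s\alpha_sw(s)+\sum_i\big(\beta_iw(x_i)+\beta_i'w(y_i)\big)=\frac rn\sum_{v\in H}w(v).$$
\end{lemma}

A suitable clique $S$ always exists, by Lemma~\ref{lem:link}$(ii)$. By the first equation, the second one remains true if a constant vector is added to $w$. We prove Lemma~\ref{lem:key} in Section~\ref{sec:key}, and first deduce the proposition from it.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
$(i)$ Since $(r+1)(1-t)<r$, every block lies in an $(r+2)$-clique. By Lemma~\ref{lem:big}, every block has a centre whose removal leaves a monochromatic clique. By Lemma~\ref{lem:star}, this clique always has the same colour $c$, and $\mu=\binom r2e_c$. So each block has at most one vertex $v$ with $h(v)\ne(r-1)e_c$. These vertices therefore form an independent set, which has weight at most $1-t$. As $h\ge0$,
$$W_c\ge(r-1)(r-1+t)-\binom r2=(r-1)\Big(\frac r2-1+t\Big).$$
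This is enough, because $\kappa\le(r-1)r/4$ and $r/4+1/(r+1)\ge1$.

$(ii)$ Here $q\ge r+2$, so $(r-1)/2-\kappa\ge2/q$, and hence
\begin{equation}\label{eq:small}
\max_cW_c<(r-1)/2 .
\end{equation}
If $G$ contained $K_{r+2}$, then Lemmas~\ref{lem:big} and~\ref{lem:star} would give $\mu=\binom r2e_c$ for some $c$. By \eqref{eq:h}, every $r$-clique would have at least $\binom{r-1}2$ edges of colour $c$, contrary to \eqref{eq:small}. So $G$ is $K_{r+2}$-free. We consider two cases.

\smallskip\noindent
\emph{Case 1: all edges at some vertex $z$ have the same colour.}
Then Lemma~\ref{lem:star} applies. The graph $H=G[N(z)]$ is $(r-1)$-dense and $K_{r+1}$-free. Every $r$-clique $K$ of $H$ satisfies $\chi(K)=\mu$, and $d_K(v)=h(v)$ for $v\in K$. So $H$ is rigid and tame for $k=r-1$, and its potential differs from $h$ by a constant.

Apply Lemma~\ref{lem:key} to $H$. Identify one of the resulting blocks with $[r]$, so that its copy of $S$ becomes $[r-2]$, and let $\psi$ be its colouring. All blocks of $H$ have the same colour vector. So Observation~\ref{obs:exchange} shows that, for all $i\in I$ and $s\in[r-2]$,
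$$\chi(x_iy_i)=\psi(r-1,r)\qquad\text{and}\qquad\chi(sx_i)+\chi(sy_i)=\psi(s,r-1)+\psi(s,r),$$
where $s$ also denotes the corresponding vertex of $S_i$. Hence $h(x_i)=h_{J_i}$ and $h(y_i)=h_{\bar J_i}$ for some $J_i\subset[r-2]$. Also $h(s)=h_s$.

Let $\cJ$ consist of all sets $J_i$ and $\bar J_i$. Let $\beta_J$ be the sum of the $\beta_i$ with $J_i=J$ and the $\beta_i'$ with $\bar J_i=J$, and let $\alpha_0=r-\|H\|\le1-t$. This is a $t$-pattern. By \eqref{eq:L}, and since $h\ge0$,
$$L=\frac rn\sum_{v\in H}h(v)-\mu\le\frac rn\sum_{v\in G}h(v)-\mu=W .$$

\smallskip\noindent
\emph{Case 2: every vertex meets at least two colours.}
We first show that $G$ is tame. Suppose that some block has a centre $z$ of colour $c$. Then $h(z)=(r-1)e_c$ by Lemma~\ref{lem:star}. Take a block $Q\ni z$ containing an edge at $z$ of another colour. By \eqref{eq:h}, $\varphi(Q)\ne e_c$, and so $\mu_c\ge r-1$. If this happened for two colours, then by \eqref{eq:h} every $r$-clique would have at least $r-1$ edges in these two colours. This contradicts \eqref{eq:small}. Thus all centres have the same colour, and $G$ is tame.

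Next, not all blocks have the same colour vector. Indeed, the entries of $W$ sum to $q\kappa$, so each is greater than $\kappa-1/q\ge a$. A common colour vector would be at least $W$, and so its entries would all be at least $a+1$. But $(a+1)q>\binom{r+1}2$.

By Lemma~\ref{lem:link}$(ii)$, there are therefore blocks $S+x+y$ and $S+x'+y'$ with different colour vectors. Their types differ by \eqref{eq:sum}, and $\chi(xy)\ne\chi(x'y')$ by Observation~\ref{obs:exchange}. For $s\in S$, let $c_s$ be the common value of the two sides of \eqref{eq:exchange}. The left side can be negative only in the coordinate of $\chi(xy)$, and the right side only in that of $\chi(x'y')$. Hence $c_s\ge0$, so $c_s$ is a single colour.

Apply Lemma~\ref{lem:key} to $G$ and $S$. By \eqref{eq:exchange}, for each $i$ and $s$, one of the edges $sx_i$, $sy_i$ has colour $c_s$ and the other has colour $\chi(x_iy_i)$. In this case define $\mu=\chi(S)+\sum_sc_s$ and $h=w+\mu/r$. The $i$th block has colour vector $\mu+r\chi(x_iy_i)$, and so
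$$h(s)=d_S(s)+c_s,\qquad h(x_i)=\sum_s\chi(sx_i),\qquad h(y_i)=\sum_s\chi(sy_i).$$
Put $\alpha_r=\beta-(1-t)$, which is positive since $\beta\ge r-(r-1)(1-t)$. All $\beta_i$ and $\beta_i'$ are at least $\alpha_r$. Thus $2\alpha_r\le\beta$, which gives $\alpha_r\le1-t$. It also follows that
$$W=\frac rn\sum_{v\in G}h(v)-\mu\ge\sum_s\alpha_s\big(d_S(s)+c_s\big)+\alpha_r\sum_sc_s-\mu .$$
Identify $S$ with $[r-1]$, let $\psi$ agree with $\chi$ on $S$, and put $\psi(s,r)=c_s$ and $\alpha_0=1-t$. This is a simple $t$-pattern, and by \eqref{eq:L} the right-hand side above is its vector $L$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Throughout this subsection, $H$ is $k$-dense, tame and $K_{k+2}$-free. In particular, every clique lies in a block. Given a clique $S_0$, possibly empty, the \emph{$S_0$-label} of a vertex $v\in N(S_0)$ is the pair consisting of $w(v)$ and the sequence $(\chi(vs))_{s\in S_0}$. We first show that the label of one vertex of a block is determined by the others.

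\begin{lemma}\label{lem:last}
Let $Q,Q'$ be blocks containing $S_0$, and let $y\in Q\setminus S_0$ and $y'\in Q'\setminus S_0$. Suppose that $Q\setminus(S_0+y)$ and $Q'\setminus(S_0+y')$ have the same multiset of $S_0$-labels. Then $y$ and $y'$ have the same $S_0$-label.
\end{lemma}

\begin{proof}
Put $\Delta=(\chi(Q)-\chi(Q'))/k$. If $u\in Q$ and $u'\in Q'$ have the same potential, then $d_Q(u)-d_{Q'}(u')=\Delta$. Such a pair exists, so $\Delta$ is an integer vector. By \eqref{eq:sum}, $w(y)-w(y')=(k-1)\Delta$, and hence $d_Q(y)-d_{Q'}(y')=k\Delta$. Both $d_Q(y)$ and $d_{Q'}(y')$ are non-negative with entries summing to $k$. So if $\Delta\ne0$, then $y$ and $y'$ are centres of different colours, contrary to tameness. Thus $\Delta=0$ and $w(y)=w(y')$. For $s\in S_0$ we also have $d_Q(s)=d_{Q'}(s)$, which gives $\chi(sy)=\chi(sy')$.
\end{proof}

We need a simple fact about tripartite graphs. It is due to Graver; see~\cite{BES}.

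\begin{observation}\label{obs:triangle}
Any three disjoint independent sets of $G$, each of weight greater than $1/2$, contain a triangle with one vertex in each set.
\end{observation}

\begin{proof}
Shrink the sets so that they have a common weight $\rho>1/2$. By \eqref{eq:miss}, the neighbours of any vertex in the other two sets have weight greater than $2\rho-(1-\rho)>\rho$. Name the sets $A,B,C$ and choose $u\in A$ so that $m=\|N(u)\cap B\|$ is as large as possible. As $m\le\rho$, the vertex $u$ has a neighbour $v\in C$. Then $\|N(v)\cap A\|\le m$, so $\|N(v)\cap B\|>\rho-m$. Hence $u$ and $v$ have a common neighbour in $B$.
\end{proof}

\begin{lemma}\label{lem:core}
If two blocks $S+x_1+y_1$ and $S+x_2+y_2$ have different types, then every block $Q$ contains a copy of $S$.
\end{lemma}

\begin{proof}
We use the following fact twice. If $S'+x+y$ and $S'+x'+y'$ are blocks that are not linked by a sequence of blocks containing $S'$, then
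\begin{equation}\label{eq:four}
\text{every vertex of $N(S')$ misses at least three of $x,y,x',y'$.}
\end{equation}
Indeed, these four vertices are distinct. A vertex of $N(S')$ adjacent to both ends of one of the two edges would create a $K_{k+2}$. A vertex adjacent to one end of each would link the blocks.

\smallskip\noindent
\emph{Step 1: we may assume that $S$ and $Q$ share $k-2$ vertices.}
Suppose that they share a set $S_0$, with $j=k-|S_0|\ge3$. We work in the $j$-dense graph on $N(S_0)$, and write $m\ge j$ for its weight. Let $X=N(S)$ and $\rho=\|X\|>1$. Consider the vertices of $N(S_0)\setminus X$, which have total weight $m-\rho$.

Each of them misses one of the $j-1$ vertices of $S\setminus S_0$. By \eqref{eq:miss}, those missing two or more have weight less than $j-1-(m-\rho)$. By \eqref{eq:miss} and \eqref{eq:four}, those missing one of $x_1,y_1,x_2,y_2$ have weight less than $4-3\rho$. The remaining ones have weight greater than
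$$(m-\rho)-(j-1-m+\rho)-(4-3\rho)=2m+\rho-j-3>j-2\ge1 .$$
By Lemma~\ref{lem:link}$(i)$, one of these remaining vertices, say $v$, lies together with $S_0$ in a block linked to $Q$. Replace $Q$ by this block, and replace the unique vertex of $S$ missed by $v$ with $v$. By \eqref{eq:tame}, the new $S$ and $Q$ are copies of the old ones, and the types of the blocks $S+x_i+y_i$ are unchanged. Now $S$ and $Q$ share $S_0+v$, and we repeat.

\smallskip\noindent
\emph{Step 2: the last vertex.}
Now $S=S_0+z$ and $Q=S_0\cup T$, where $T$ is a triangle. We work in the graph $H_0$ on $N(S_0)$, which is $2$-dense and $K_4$-free, and ``label'' means $S_0$-label. Let $\lambda(T')$ be the multiset of labels of a triangle $T'$. By \eqref{eq:tame}, triangles that are linked in $H_0$ have the same $\lambda$. By Lemma~\ref{lem:last}, two labels of a triangle determine the third.

Call a label a \emph{hub} if some vertex with this label lies in two triangles with different $\lambda$. We claim that for every hub $A$ there is an independent set of weight greater than $1/2$ whose vertices all have label $A$.

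To see this, let $uxy$ and $ux'y'$ be such triangles, where $u$ has label $A$. Let $N$ and $N'$ be the common neighbourhoods in $H_0$ of $x,y$ and of $x',y'$. Both sets are independent, and all their vertices have label $A$. Let $\rho>1$ be the weight of the neighbourhood of $u$ in $H_0$. By \eqref{eq:four}, each vertex of this neighbourhood misses at least three of $x,y,x',y'$. Every other vertex $v$ of $H_0$ misses at least $2-\mathbf 1_N(v)-\mathbf 1_{N'}(v)$ of them. By \eqref{eq:miss},
$$4>3\rho+2(2-\rho)-\|N\|-\|N'\| .$$
Hence $\|N\|+\|N'\|>1$, which proves the claim.

Let $T_i=zx_iy_i$, and let $A$ be the label of $z$. As $\lambda(T_1)\ne\lambda(T_2)$, the label $A$ is a hub. If some $z'\in T$ has label $A$, then $S_0+z'$ is the required copy of $S$. So suppose that $A\notin\lambda(T)$.

By Lemma~\ref{lem:link}$(ii)$, the triangles $T$ and $T_i$ are linked in $H_0$ to triangles with a common vertex. The label $B_i$ of this vertex is a hub, and it belongs to both $\lambda(T)$ and $\lambda(T_i)$. Thus $B_i\ne A$. Also $B_1\ne B_2$, since otherwise $T_1$ and $T_2$ would share two labels. By the claim and Observation~\ref{obs:triangle}, some triangle of $H_0$ has labels $A,B_1,B_2$. It shares two labels with each of $T_1$ and $T_2$. So $\lambda(T_1)=\lambda(T_2)$, a contradiction.
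\end{proof}

It remains to distribute the weight of $H$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\Sigma$ be the multiset of potentials on $S$. By Lemma~\ref{lem:core}, or trivially if there is only one type, every type is the type of a block $S_i+x_i+y_i$ with $S_i$ a copy of $S$. Choose one such block for each type, and call the multiset $\{w(x_i),w(y_i)\}$ its \emph{pair}. So the type of every block of $H$ is $\Sigma$ together with one of the pairs. By Lemma~\ref{lem:last} with $S_0=\emptyset$, distinct pairs have no common element.

For a vector $\omega$, let $\nu(\omega)$ be the weight of the set of vertices of $H$ with potential $\omega$, and let $m(\omega)$ be the multiplicity of $\omega$ in $\Sigma$. Put
$$f(\omega)=\nu(\omega)-m(\omega)(1-t),\qquad P=\{\omega:f(\omega)>0\},\qquad\beta=\sum_{\omega\in P}f(\omega).$$
Extend $\nu$, $m$ and $f$ additively to sets. Note that $\beta\ge\|H\|-(k-1)(1-t)>1$. For $s\in S$ with $w(s)=\omega$, let $\alpha_s=\min\{1-t,\nu(\omega)/m(\omega)\}$. These numbers account for all the weight except for $f(\omega)$ at each $\omega\in P$.

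Every $\omega\in P$ belongs to a pair. Otherwise no clique has $m(\omega)+1$ vertices of potential $\omega$. Then each vertex of potential $\omega$ misses one of the $m(\omega)$ such vertices of $S$, and \eqref{eq:miss} gives $f(\omega)\le0$.

Let $I$ index the chosen blocks whose pairs meet $P$. Fix $i\in I$, write $Q=S_i+x_i+y_i$, and suppose that $\omega=w(x_i)$ lies in $P$. Put $\omega'=w(y_i)$ and $U=P\setminus\{\omega'\}$.

Suppose first that $\omega\ne\omega'$. Let $K$ consist of the $m(U)+1$ vertices of $Q$ with potential in $U$. No vertex $v$ with potential in $U$ is adjacent to all of $K$. For otherwise, the pair of a block containing $K+v$ would lie in $U$ and contain $\omega$, whereas the only pair containing $\omega$ is $\{\omega,\omega'\}$. By \eqref{eq:miss}, $\nu(U)\le(m(U)+1)(1-t)$, that is, $f(U)\le1-t$. Since $\beta>1$, it follows that $\omega'\in P$ and $\beta-f(\omega')\le1-t$. By symmetry, $\beta-f(\omega)\le1-t$. We put $\beta_i=f(\omega)$ and $\beta_i'=f(\omega')$.

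Suppose now that $\omega=\omega'$. Give mass $1$ to each of the $m(U)$ vertices of $Q$ with potential in $U$. Give mass $1/2$ to each of the $m(\omega)+2$ vertices of $Q$ with potential $\omega$. Every vertex of potential $\omega$ misses mass at least $1/2$, as no block has $m(\omega)+3$ vertices of potential $\omega$. Every vertex with potential in $U$ misses mass at least $1$, as otherwise some pair would contain both $\omega$ and an element of $U$. By \eqref{eq:miss},
$$\nu(U)+\nu(\omega)/2\le\big(m(U)+m(\omega)/2+1\big)(1-t).$$
This says that $\beta-f(\omega)/2\le1-t$. We put $\beta_i=\beta_i'=f(\omega)/2$.

For each $\omega\in P$, the weight $f(\omega)$ has now been assigned exactly once, to vertices of potential $\omega$. So both equations of the lemma hold.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=(r-1+t_{r,q})/r$. We have $\delta_{r,q}\ge\delta$ by Lemma~\ref{lem:lower} if $t_{r,q}>0$, and by the sharpness of the Hajnal--Szemer\'edi theorem otherwise.

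For the upper bound, fix a small $\varepsilon>0$ and let $t=t_{r,q}+r\varepsilon/2$. We claim that there is $\rho>0$, independent of $n$, such that every graph as in Proposition~\ref{prop:structure} has $\max_cW_c\ge\kappa+\rho$. If $t>1/(r+1)$, this is part $(i)$ of the proposition. Otherwise $t_{r,q}<1/(r+1)$, so $1\le b<q-r$ by Lemma~\ref{lem:good}. The $t$-patterns form a compact set and none of them is balanced. Hence there is $0<\rho<q^{-2}$ such that all of them have $\max_cL_c\ge\kappa+\rho$. The claim now follows from part $(ii)$.

Choose $\xi>0$ with $(1-\xi)(\kappa+\rho)\ge\kappa+\rho/2$. Let $G$ be $q$-edge-coloured with $\delta(G)\ge(\delta+\varepsilon)n$, and apply Lemma~\ref{lem:dichotomy}. In case $(i)$ we are done. In case $(ii)$ we have $r\mid n'$ and $\delta(G')\ge(r-1+t)n'/r$. So $G'$ has a $K_r$-factor, which by the claim has at least $(\kappa+\rho)n'/r$ edges of one colour. Together with a $K_r$-factor of $G-V(G')$, it forms a $K_r$-factor of $G$ with colour bias at least $\rho n/2r$.
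\end{proof}

\section{Evaluating the linear programs}\label{sec:calc}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Consider a $t$-pattern. For $s\in[r-2]$, the family $\cJ$ has a member containing $s$ and a member avoiding $s$. By \eqref{eq:pattern}, both $\beta(s)$ and $\beta-\beta(s)$ are therefore at most $1-t$. So the numbers $p_s=1-t-\alpha_s$ and $p=2(1-t)-\beta$ are non-negative. Their sum is
$$\sigma=p_0+\dots+p_{r-2}+p=1-(r+1)t .$$
Hence $t\le1/(r+1)$. With Lemma~\ref{lem:good}, this settles the case that $b=0$ or $b+r\ge q$.

Assume from now on that $1\le b<q-r$, and that the pattern is balanced. Write $\ell(e)=1-2t-g(e)$. Then $g(s,s')=p_s+p_{s'}$ and $g(r-1,r)=p$. Moreover $g(s,r-1)-p_s$ and $g(s,r)-p_s$ are non-negative with sum $p$. Thus
$$0\le g(e)\le\sigma\qquad\text{and}\qquad\sum_eg(e)\le(r-1)\sigma .$$
In particular, every load is at least $(r-1)t$. Some colour has at least $a+1$ edges, so $(a+1)(r-1)t\le\kappa$. This is $t\le t_1$.

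Next, put $D(t)=1-b/q-2(a+1)t$. This function is decreasing, and
$$D\Big(\frac1{r+1}\Big)=\frac{(r-1)(q-b-r)}{(r+1)q}>0 .$$
If a colour has $a+j$ edges with $j\ge1$, then the sum of $g$ over these edges is at least $(a+j)(1-2t)-\kappa\ge jD(t)$. The sum of $j$ over all such colours is at least $b$. Therefore
\begin{equation}\label{eq:t2}
bD(t)\le(r-1)\big(1-(r+1)t\big).
\end{equation}
Since $2b(a+1)\le r(r-1)<r^2-1$, this is equivalent to $t\le t_2$. As \eqref{eq:t2} fails at $t=1/(r+1)$, we have $t_2<1/(r+1)$, and so $\delta_{r,q}<r/(r+1)$. If $b(q-b)\ge(r-1)q$, then $t_2\le0$ and $t_{r,q}=0$.

For the two other exact values, take a simple pattern with $\alpha_1=rt$ and all other $\alpha_i$ equal to $1-t$. This is allowed for $0<t\le1/(r+1)$. The edges at $1$ have load $(r-1)t$, and the others have load $1-2t$. Let $b$ \emph{heavy} colours have $a+1$ edges each, and let the other colours have $a$ edges each. The latter satisfy $L_c\le a<\kappa$.

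If $b(a+1)\le r-1$, place all edges of heavy colours at $1$ and take $t=t_1$. Here $t_1<1/(r+1)$ because $(a+1)q>\binom{r+1}2$. If $b\mid r-1$ and $b(a+1)\ge r-1$, give each heavy colour $(r-1)/b$ edges at $1$ and take $t=t_2$, which is then positive. In both cases the heavy colours have $L_c=\kappa$, so the pattern is balanced.

Finally, suppose that $r\ge5$ and $t_{r,q}>0$. By the above, $\min\{b,q-b\}<2(r-1)$. So $q$ divides one of at most $4r$ consecutive integers $N$ around $\binom r2$, all between $1$ and $r^2$. Each divisor of $N$ is $d$ or $N/d$ for some divisor $d\le r$. Hence there are at most $2\sum_{d\le r}(4r/d+1)=O(r\log r)$ such $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonsimple}]
Here $\kappa=1+\theta$, where $\theta=2/(r-3)\le1/32$.

Cut the interval $[0,r-2]$ into $r-3$ equal segments. For $s\in[r-2]$, the interval $[s-1,s]$ can be split into two pieces, of lengths $\gamma_s,1-\gamma_s\in(0,1)$, each lying within one segment. Use the segments as colours, and give the edges $(s,r-1)$ and $(s,r)$ the colours of these two pieces. Give $(r-1,r)$ any one of these colours. Give each of the other $\binom{r-2}2=q-(r-3)$ edges a new colour. Let $\cJ$ contain all subsets of $[r-2]$, and put
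$$\alpha_s=1-t,\qquad\beta=1+(r-1)t,\qquad\beta_J=\beta\prod_{s\in J}\gamma_s\prod_{s\in\bar J}(1-\gamma_s).$$
For small $t>0$ this is a $t$-pattern. As $t\to0$, each $L_c$ tends to $1$ or to $(r-2)/(r-3)$, and both are less than $\kappa$. So $t_{r,q}>0$.

Now suppose that a simple $t$-pattern is balanced, and put $p_i=1-\alpha_i>0$ for $i\in[r]$. Then $\sum_ip_i=\alpha_0<1$ and $\ell(i,j)=1-p_i-p_j>0$. We may assume that $p_1\ge\dots\ge p_r$. There are $\binom{r-1}2=q+1$ edges avoiding $1$, so two of them have the same colour. This gives $2p_2+p_3+p_4\ge1-\theta$, and hence
\begin{equation}\label{eq:close}
p_1-p_2+\sum_{i\ge5}p_i<\theta .
\end{equation}

If $\sum_{i\ge3}p_i>1/8$, then $p_1<7/16+\theta/2$ by \eqref{eq:close}. Every edge not contained in $\{1,2,3,4\}$ then has load greater than $9/16-3\theta/2\ge\kappa/2$. These $\binom r2-6>q$ edges need distinct colours, which is impossible.

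So $\sum_{i\ge3}p_i\le1/8$, and $p_1<(1+\theta)/2$ by \eqref{eq:close}. Edges avoiding $\{1,2\}$ have load at least $7/8$; give them mass $1$. Edges with exactly one end in $\{1,2\}$ have load at least $3/8-\theta/2$; give them mass $1/2$. Any set of these edges with mass greater than $1$ has total load greater than $1+\theta$. So each colour has mass at most $1$. But the total mass is $\binom{r-2}2+r-2=q+1$, a contradiction.
\end{proof}

\end{document}
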